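\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\tree}{2^{<\nn}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}_1}

\begin{document}
\title[Operators preserving the stopping time space]
{Operators preserving a copy of the stopping time space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Apatsidis attached a measure on the Cantor set to every Baire-1 element of the
bidual of the stopping time space $S^1$. He proved that an operator into $S^1$,
defined on a space with an unconditional basis, preserves a copy of $S^1$ exactly
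when the measures it produces form a non-separable set, and that the copy can then
be taken complemented. We give a short self-contained proof. The transfinite
construction of singular measures and the induction on uncountable sets of ordinals
are replaced by the choice of one minimizing measure and by a splitting lemma, which
is iterated along the dyadic tree.
\end{abstract}

\subjclass[2020]{Primary 46B03; Secondary 47B37, 46B09}
\keywords{Stopping time space, unconditional basis, factorization of operators}

\maketitle

\section{Introduction.}
Rosenthal's stopping time space $S^1$ is the completion of the finitely supported
real functions on the dyadic tree $\tree$ in the norm
\begin{equation}\label{norm}
\|x\|=\sup\Big\{\sum_{t\in F}|x(t)|:\ F\text{ is a finite antichain of }\tree\Big\}.
\end{equation}
Although it has an unconditional basis, it behaves in many ways like $L^1$; see Bang
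and Odell \cite{BO} and Dew \cite{D}. For instance, Enflo and Starbird \cite{ES}
proved that every copy of $L^1$ in $L^1$ contains a complemented copy, and Apatsidis
\cite{A} proved the same for $S^1$. He deduced this from a characterization of the
operators that preserve a copy of $S^1$, which is the subject of this note.

All spaces are real, and operators are bounded and linear. For a Banach space $Y$,
let $\B(Y)$ consist of the weak$^*$ limits in $Y^{**}$ of sequences from $Y$. If $Y$
is a subspace of $X$, we regard $Y^{**}$ as a subspace of $X^{**}$. Adapting a
construction from \cite{AAK}, Apatsidis assigned to each $x^{**}\in\B(S^1)$ a
positive measure $\mu_{x^{**}}$ on the Cantor set $2^\nn$; we recall it in Section 3.
The space of measures carries the norm
$\|\mu\|=\sup\{|\mu(E)|:E\text{ Borel}\}$, which is equivalent to the total variation.

\begin{thm}[Apatsidis {\cite[Theorem 1]{A}}]\label{main}
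Suppose that $X$ has an unconditional basis. For an operator $T:X\to S^1$ and a
closed subspace $Y\subseteq X$, these three conditions are equivalent.
\begin{itemize}
\item[(i)] $\mathcal{M}_{T,Y}=\{\mu_{T^{**}y^{**}}:y^{**}\in\B(Y)\}$ is not norm
separable.
\item[(ii)] $T$ is bounded below on some subspace $Z\subseteq Y$ isomorphic to $S^1$.
\item[(iii)] $T$ is bounded below on some subspace $Z\subseteq Y$ isomorphic to $S^1$
whose image $T[Z]$ is complemented in $S^1$.
\end{itemize}
Every $Z$ as in \textup{(iii)} is complemented in $X$.
\end{thm}

The difficult implication is (i)$\Rightarrow$(iii). In \cite{A}, which contains the
only earlier proof we know, a transfinite induction first produces $\omega_1$ pairwise
singular measures. A second induction then builds six families of objects at once,
among them a Cantor scheme of uncountable sets of ordinals and a tree of weak$^*$
condensation points, while controlling the errors in the coordinates and in the
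masses \cite[Lemmas 16--18]{A}.

We avoid both constructions. Every element of $\B(Y)$ is the sum of a weakly
unconditionally Cauchy series with terms in a fixed countable set. There are then only
countably many pairs $(p,U)$, where $p$ is an initial segment of such a series and
$U$ is a clopen subset of $2^\nn$. Hence one measure $\lambda$ minimizes, for all
pairs simultaneously, the largest mass that a series beginning with $p$ can put on a
$\lambda$-null part of $U$ (Lemma \ref{control}). Comparing $\lambda$ with
$\lambda+\mu$, where $\mu$ comes from a single series, shows that $U$ can be cut in
two while any strict lower bound for this mass is kept in both pieces (Lemma
\ref{split}). Iteration gives a factorization of the identity of $S^1$ through
$T|_Y$. The iteration has no error terms, because the vectors along a branch are
exactly consecutive blocks of one series.

These two lemmas are the new part of the proof. The choice of $\lambda$ is an
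exhaustion argument of the kind used by Halmos and Savage \cite{HS}. The plan of
finding a tree of vectors with $c_0$-estimates on branches, whose images are normed on
disjoint parts of $2^\nn$, is taken from \cite{A}, and our proof of
(ii)$\Rightarrow$(i) is a shortened form of the one given there. The auxiliary lemmas
are known, and we credit each where it appears. We prove all of them, so that the
argument rests only on basic measure theory and functional analysis.

Section 2 collects the auxiliary facts on $S^1$ and on series, Section 3 treats the
measures, and Section 4 proves Theorem \ref{main}.

\section{Preliminaries.}
\subsection{The dyadic tree.}
The nodes of $\tree$ are the finite sequences of zeros and ones, and $|s|$ is the
length of $s$. For sequences of any kind, $s\sqsubseteq t$ means that $s$ is an
initial segment of $t$, and $t|n$ is the initial segment of length $n$. An antichain
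is a set of pairwise incomparable nodes. Put
$V_t=\{\sigma\in2^\nn:t\sqsubseteq\sigma\}$. Nodes $s,t$ are incomparable exactly when
$V_s\cap V_t=\varnothing$. The clopen subsets of $2^\nn$ are the finite unions of sets
$V_t$, so there are countably many. From now on, a \emph{measure} is a finite positive
Borel measure on $2^\nn$.

\subsection{Operators on $S^1$.}
We use \eqref{norm} for arbitrary functions $x:\tree\to\rr$, so that $S^1$ is the
closure of the finitely supported ones. We write $e_t$ for the unit vectors and
$e_t^*$ for the coordinate functionals, and $x|E$ for the function equal to $x$ on $E$
and to $0$ elsewhere. The unit vectors along an infinite chain are isometrically
equivalent to the basis of $c_0$.

The first lemma is the upper estimate in \cite[Proposition 12]{A}; compare
\cite[Proposition 1]{BO}. We prove it by the familiar integration over level sets.

\begin{lem}\label{upper}
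Let $(y_s)_{s\in\tree}$ be vectors in a Banach space $Y$ with
$\sum_{t\sqsubseteq s}|\phi(y_t)|\le\|\phi\|$ for all $s\in\tree$ and $\phi\in Y^*$.
Then $e_s\mapsto y_s$ extends to an operator from $S^1$ to $Y$.
\end{lem}

\begin{proof}
Fix $\phi$ with $\|\phi\|\le1$. Put $b_s=\sum_{t\sqsubseteq s}|\phi(y_t)|$ and
$I_s=(b_s-|\phi(y_s)|,\,b_s]\subseteq(0,1]$. Distinct comparable nodes have disjoint
intervals, so $\{s:r\in I_s\}$ is an antichain for each $r$. For finitely supported $x$,
\[
\Big|\phi\Big(\sum_s x(s)y_s\Big)\Big|\le\sum_s|x(s)|\,|\phi(y_s)|
=\int_0^1\sum_{s:\,r\in I_s}|x(s)|\,dr\le\|x\|.\qedhere
\]
\end{proof}

Next comes a sliding hump lemma, a variant of \cite[Lemma 20]{A}. It will serve for
both directions of the theorem.

\begin{lem}\label{hump}
For every operator $R:S^1\to S^1$ there are pairwise disjoint finite sets
$E_s\subseteq\{t:|t|\ge|s|\}$ and nodes $t_s\in E_s$, for $s\in\tree$, such that
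$t_s{}^\frown i\sqsubseteq t_{s^\frown i}$ for $i=0,1$, and the vectors
$w_s=(Re_{t_s})|E_s$ satisfy
\[
\sum_{s\in\tree}\|Re_{t_s}-w_s\|<1.
\]
\end{lem}

\begin{proof}
List the nodes as $s_0,s_1,\dots$ in order of non-decreasing length, and put $m_0=0$.
Suppose that $m_k$ and $t_{s_j}$, $j<k$, are chosen. Along any branch $e_t\to0$
weakly, so $Re_t\to0$ coordinatewise. Hence there is a node $t_{s_k}$ of length at
least $m_k$, extending $t_s{}^\frown i$ if $s_k=s^\frown i$, such that the part of
$Re_{t_{s_k}}$ on the levels below $m_k$ has norm less than $2^{-k-2}$. Choose
$m_{k+1}>|t_{s_k}|$ so that its part on the levels from $m_{k+1}$ on also has norm
less than $2^{-k-2}$. Put $E_{s_k}=\{t:m_k\le|t|<m_{k+1}\}$, and note that
$m_k\ge k\ge|s_k|$.
\end{proof}

The map $s\mapsto t_s$ is injective and preserves both comparability and
incomparability. This yields a special case of the factorization theorem of Kania and
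Lechner \cite[Theorem A]{KL}.

\begin{lem}\label{diag}
If an operator $R:S^1\to S^1$ satisfies $(Re_s)(s)=1$ for all $s$, then there are
operators $J,Q$ on $S^1$ for which $QRJ$ is the identity.
\end{lem}

\begin{proof}
Apply Lemma \ref{hump}. The formulas $Je_s=e_{t_s}$ and $(Q_0x)(s)=x(t_s)$ define
operators of norm one on $S^1$. The sets $E_s$ are disjoint and $w_s(t_s)=1$, so
$Q_0w_s=e_s$. Since $|x(s)|\le\|x\|$ for all $x$ and $s$,
\[
\|Q_0RJ-I\|\le\sum_s\|Q_0(Re_{t_s}-w_s)\|<1.
\]
Take $Q=(Q_0RJ)^{-1}Q_0$.
\end{proof}

\subsection{Baire-1 elements as sums of series.}\label{series}
Let $Y$ be a closed subspace of a space $X$ with an unconditional basis. Fix a
countable dense $\mathbb{Q}$-linear subspace $D$ of $Y$. Let $\W$ be the set of all
sequences $g=(g_k)_{k\ge1}$ in $D$ such that
\begin{equation}\label{wuc}
\sum_k|\phi(g_k)|\le\|\phi\|\qquad\text{for all }\phi\in Y^*.
\end{equation}
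By the Hahn--Banach theorem, it is equivalent to require this for all $\phi\in X^*$.
For $g\in\W$, the series $\sum_kg_k$ has a weak$^*$ sum $\Sigma g\in\B(Y)$ of norm at
most one. The next lemma is Pe{\l}czy\'nski's theorem that $Y$ has property (u)
\cite{P}, \cite[Section 1.c]{LT}, with the terms of the series moved into $D$. We
recall the classical proof.

\begin{lem}\label{u}
Every $y^{**}\in\B(Y)$ equals $N\,\Sigma g$ for some $g\in\W$ and some integer $N\ge1$.
\end{lem}

\begin{proof}
Let $(u_i)$ be the basis of $X$, and let $z_n\in Y$ converge weak$^*$ to $y^{**}$.
Put $a_i=y^{**}(u_i^*)$ and $x_n=\sum_{i\le n}a_iu_i$. The sequence $(x_n)$ is bounded,
as $(z_n)$ is, so unconditionality gives $C$ with
$\sum_i|\phi(a_iu_i)|\le C\|\phi\|$ for all $\phi\in X^*$. Thus $(z_n-x_n)$ is weakly
Cauchy and coordinatewise null. It is in fact weakly null. Otherwise a subsequence
would differ by a norm null sequence from a bounded block sequence on which some
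functional is at least $1$. By unconditionality that block sequence would be equivalent
to the basis of $\ell_1$, which is not weakly Cauchy.

By Mazur's theorem there are finite sets $G_1<G_2<\cdots$ and convex coefficients
$(c_j)_{j\in G_n}$ with $\|\sum_{j\in G_n}c_j(z_j-x_j)\|<2^{-n}$. Put
$\bar x_n=\sum_{j\in G_n}c_jx_j$, and choose $v_n\in D$ with
$\|v_n-\bar x_n\|<2^{-n}$. Then $v_n\to y^{**}$ weak$^*$. Let $\bar x_0=v_0=0$. We have
$\bar x_n=\sum_id_{n,i}a_iu_i$, where for each $i$ the numbers $d_{n,i}\in[0,1]$ are
non-decreasing in $n$. Therefore
\[
\sum_{n\ge1}|\phi(v_n-v_{n-1})|\le\sum_i|\phi(a_iu_i)|+2\|\phi\|\le(C+2)\|\phi\|.
\]
Take $N\ge C+2$ and $g_n=(v_n-v_{n-1})/N$.
\end{proof}

\section{The measures of Baire-1 elements.}
Let $x:\tree\to\rr$ satisfy $\|x\|<\infty$. For a clopen set $U\subseteq2^\nn$ and
$n\ge0$, put
\[
\|x\|_{U,n}=\sup_F\sum_{t\in F}|x(t)|,
\]
where $F$ runs over the finite antichains all of whose nodes satisfy $|t|\ge n$ and
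$V_t\subseteq U$. These are seminorms, and they decrease with $n$. For disjoint clopen
sets $U,U'$,
\begin{equation}\label{super}
\|x\|_{U,n}+\|x\|_{U',n}\le\|x\|_{U\cup U',n}.
\end{equation}
Equality holds once $n$ is so large that $U$ and $U'$ are unions of sets $V_t$ with
$|t|=n$. So $U\mapsto\lim_n\|x\|_{U,n}$ is finitely additive on the clopen sets. By
compactness and Carath\'eodory's theorem, it extends to a unique measure.

\begin{defn}\label{def}
We let $\mu_x$ be the measure with $\mu_x(U)=\lim_n\|x\|_{U,n}$ for all clopen $U$.
For $x^{**}\in\B(S^1)$ we put $\mu_{x^{**}}=\mu_x$, where $x(t)=x^{**}(e_t^*)$.
\end{defn}

Here $\|x\|\le\|x^{**}\|$, because $\|\sum_{t\in F}\pm e_t^*\|\le1$ for every finite
antichain $F$. Definition \ref{def} is \cite[Definition 6]{A} written in coordinates:
the quantity denoted there by $\|x^{**}|T_t^n\|$ is $\|x\|_{V_t,n}$. Part (b) below
is \cite[Lemma 22]{A}.

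\begin{lem}\label{meas}
Let $\|x\|<\infty$.
\begin{itemize}
\item[(a)] $\mu_{cx+z}=|c|\,\mu_x$ for all $c\in\rr$ and $z\in S^1$.
\item[(b)] There are numbers $\ee_n(x)\to0$ such that, for all $n$ and all clopen $U$,
\[
\mu_x(U)\le\|x\|_{U,n}\le\mu_x(U)+\ee_n(x).
\]
\end{itemize}
\end{lem}

\begin{proof}
Part (a) holds because $\|z\|_{U,n}\to0$. The left inequality in (b) holds because the
seminorms decrease. Applied to $2^\nn\setminus U$ and combined with \eqref{super}, it
gives $\|x\|_{U,n}+\mu_x(2^\nn\setminus U)\le\|x\|_{2^\nn,n}$. So we may take
$\ee_n(x)=\|x\|_{2^\nn,n}-\mu_x(2^\nn)$.
\end{proof}

\section{Operators that preserve a copy of $S^1$.}
Fix $X$, $Y$ and $T$ as in Theorem \ref{main}, and $D$ and $\W$ as in Section
\ref{series}. For $g\in\W$, write $\mu_g$ for the measure of $T^{**}(\Sigma g)$, that
is, of the function $t\mapsto\sum_k(Tg_k)(t)$. Its mass is at most $\|T\|$.

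A \emph{position} is a pair $(p,U)$, where $p$ is a finite sequence in $D$ and
$U\subseteq2^\nn$ is clopen. There are countably many positions. For a measure $\nu$, put
\[
\Phi_\nu(p,U)=\sup\{\mu_g(K):\ p\sqsubseteq g\in\W,\ K\subseteq U\text{ compact},\
\nu(K)=0\},
\]
with the convention $\sup\varnothing=0$.

\begin{lem}\label{control}
There is a measure $\lambda$ such that $\Phi_\lambda(p,U)\le\Phi_\nu(p,U)$ for every
measure $\nu$ and every position $(p,U)$. If $\mathcal{M}_{T,Y}$ is not separable, then
$\Phi_\lambda(\varnothing,2^\nn)>0$.
\end{lem}

\begin{proof}
For each position, choose a sequence of measures $\nu$ along which $\Phi_\nu(p,U)$
tends to its infimum. List all the chosen measures as $\nu_1,\nu_2,\dots$ and put
$\lambda=\sum_j2^{-j}\nu_j/(1+\|\nu_j\|)$. Every $\lambda$-null set is $\nu_j$-null, so
$\Phi_\lambda\le\Phi_{\nu_j}$ for all $j$. This proves the first assertion.

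If $\Phi_\lambda(\varnothing,2^\nn)=0$, then by inner regularity every $\mu_g$ is
absolutely continuous with respect to $\lambda$. By Lemmas \ref{u} and \ref{meas}(a),
so is every member of $\mathcal{M}_{T,Y}$. The Radon--Nikodym theorem then embeds
$\mathcal{M}_{T,Y}$ in the separable space $L^1(\lambda)$.
\end{proof}

We fix this $\lambda$ and write $\Phi=\Phi_\lambda$. The following splitting lemma is
the main step.

\begin{lem}\label{split}
Let $\Phi(p,U)>\rho>0$ and $n\ge0$. Then $p$ has an extension $q$, and $U$ has a
partition into clopen sets $U_0,U_1$, such that
\[
\Phi(q,U_0)>\rho,\qquad\Phi(q,U_1)>\rho,\qquad\|Ty\|_{U,n}>\rho,
\]
where $y$ is the sum of the terms of $q$ that come after $p$.
\end{lem}

\begin{proof}
Choose $g\in\W$ extending $p$ and a compact $\lambda$-null set $K\subseteq U$ with
$\mu_g(K)>\rho$. Let $l$ be the length of $p$, and put $x(t)=\sum_{k>l}(Tg_k)(t)$. By
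Lemma \ref{meas}, $\|x\|_{U,n}\ge\mu_x(U)=\mu_g(U)>\rho$. This inequality is witnessed
by finitely many coordinates. So for some $m>l$ the vector $y=\sum_{l<k\le m}g_k$
satisfies $\|Ty\|_{U,n}>\rho$. Put $q=g|m$.

The pair $g,K$ shows that $\Phi(q,U)>\rho$. By the minimality of $\lambda$, also
$\Phi_{\lambda+\mu_g}(q,U)>\rho$. Hence there are $h\in\W$ extending $q$ and a compact
set $L\subseteq U$ with
\[
\lambda(L)=\mu_g(L)=0\qquad\text{and}\qquad\mu_h(L)>\rho.
\]
As $L$ is a decreasing intersection of clopen sets, there is a clopen $U_1$ with
$L\subseteq U_1\subseteq U$ and $\mu_g(U_1)<\mu_g(K)-\rho$. Put $U_0=U\setminus U_1$.
Now the pair $g,\,K\setminus U_1$ shows that $\Phi(q,U_0)>\rho$, and the pair $h,L$
shows that $\Phi(q,U_1)>\rho$.
\end{proof}

\begin{prop}\label{factor}
If $\mathcal{M}_{T,Y}$ is not separable, then there are operators $A:S^1\to Y$ and
$B:S^1\to S^1$ for which $BTA$ is the identity of $S^1$.
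\end{prop}

\begin{proof}
Fix $0<\rho<\Phi(\varnothing,2^\nn)$ and start from
$(p_\varnothing,U_\varnothing)=(\varnothing,2^\nn)$. Given a position $(p_s,U_s)$ with
$\Phi(p_s,U_s)>\rho$, apply Lemma \ref{split} with $n=|s|$. Call the resulting vector
$y_s$ and the two new positions $(p_{s^\frown i},U_{s^\frown i})$, $i=0,1$.

The vectors $y_t$, $t\sqsubseteq s$, are the sums of consecutive blocks of
$p_{s^\frown0}$. This finite sequence is an initial segment of a member of $\W$, since
$\Phi(p_{s^\frown0},U_{s^\frown0})>0$. By \eqref{wuc} and Lemma \ref{upper}, there is
an operator $A_0:S^1\to Y$ with $A_0e_s=y_s$.

Since $\|Ty_s\|_{U_s,|s|}>\rho$, the Hahn--Banach theorem gives $f_s\in(S^1)^*$ with
\[
f_s(Ty_s)=1\qquad\text{and}\qquad|f_s(x)|\le\rho^{-1}\|x\|_{U_s,|s|}\quad(x\in S^1).
\]
If $x$ is finitely supported, then $f_s(x)=0$ for all but finitely many $s$. If $F$ is a
finite antichain, then the sets $U_s$, $s\in F$, are pairwise disjoint, and
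\eqref{super} gives
\[
\sum_{s\in F}|f_s(x)|\le\rho^{-1}\sum_{s\in F}\|x\|_{U_s,0}\le\rho^{-1}\|x\|.
\]
So $(B_0x)(s)=f_s(x)$ defines an operator $B_0$ on $S^1$. As $(B_0TA_0e_s)(s)=1$ for
all $s$, Lemma \ref{diag} applies to $R=B_0TA_0$. Take $A=A_0J$ and $B=QB_0$.
\end{proof}

For the converse we follow the counting argument of \cite[Propositions 23 and 25]{A}.

\begin{prop}\label{converse}
If $T$ is bounded below on a subspace of $Y$ isomorphic to $S^1$, then
$\mathcal{M}_{T,Y}$ is not separable.
\end{prop}

\begin{proof}
Choose an operator $A:S^1\to Y$ with $\|TAx\|\ge2\|x\|$ for all $x$, and apply Lemma
\ref{hump} to $R=TA$. For $\sigma\in2^\nn$ the nodes $t_s$, $s\sqsubseteq\sigma$, form
a chain, so $\sum_{s\sqsubseteq\sigma}Ae_{t_s}$ converges weak$^*$ to some
$y_\sigma^{**}\in\B(Y)$. Let $w_\sigma$ be the pointwise sum of the disjointly supported
vectors $w_s$, $s\sqsubseteq\sigma$. It differs from the coordinate function of
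$T^{**}y_\sigma^{**}$ by $\sum_{s\sqsubseteq\sigma}(Re_{t_s}-w_s)\in S^1$. Hence
$\mu_{w_\sigma}\in\mathcal{M}_{T,Y}$, by Lemma \ref{meas}(a).

Suppose that $\mathcal{M}_{T,Y}$ is separable. Since $2^\nn$ is uncountable, there is a
measure $\nu$ with $\|\mu_{w_\sigma}-\nu\|<1$ for infinitely many $\sigma$. Take
$N>\|\nu\|+1$ distinct such points $\sigma_1,\dots,\sigma_N$. For large $n$ the nodes
$s_i=\sigma_i|n$ are distinct, so the nodes $t_{s_i}$ are pairwise incomparable and
\[
\Big\|\sum_{i=1}^Nw_{s_i}\Big\|\ge\Big\|R\sum_{i=1}^Ne_{t_{s_i}}\Big\|-1\ge2N-1.
\]
Let $F$ be a finite antichain at which the norm on the left is attained. The clopen
sets $U_i=\bigcup\{V_t:t\in F\cap E_{s_i}\}$ are pairwise disjoint. On $E_{s_i}$ we have
$w_{s_i}=w_{\sigma_i}$, and all nodes there have length at least $n$. By Lemma
\ref{meas}(b),
\[
2N-1\le\sum_{i=1}^N\|w_{\sigma_i}\|_{U_i,n}
\le\sum_{i=1}^N\big(\nu(U_i)+1+\ee_n(w_{\sigma_i})\big)
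\le\|\nu\|+N+\sum_{i=1}^N\ee_n(w_{\sigma_i}).
\]
Letting $n\to\infty$ gives $N\le\|\nu\|+1$, contrary to the choice of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i), take $A$ and $B$ from Proposition \ref{factor}, and put $Z=A[S^1]$. Both
$A$ and $TA$ have left inverses, so they are isomorphic embeddings. Thus $Z$ is
isomorphic to $S^1$ and $T$ is bounded below on $Z$. The operator $TAB$ is a projection
of $S^1$ onto $T[Z]$, so (iii) holds. Clearly (iii) implies (ii), and (ii) implies (i)
by Proposition \ref{converse}. Finally, if $Z$ is any subspace as in (iii) and $P$ is a
projection onto $T[Z]$, then $(T|_Z)^{-1}PT$ is a projection of $X$ onto $Z$.
\end{proof}

\begin{rem}
The basis of $X$ was used only for the separability of $Y$ and for Lemma \ref{u}.
Suppose instead that $X$ is arbitrary and that $Y$ is separable and has property (u),
that is, every element of $\B(Y)$ is the weak$^*$ sum of a weakly unconditionally
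Cauchy series in $Y$. Approximating the $n$-th partial sum within $2^{-n}$ by an
element of $D$ gives Lemma \ref{u} again, so Theorem \ref{main} remains true. This
includes the extension to subspaces of spaces with an unconditional basis noted in
\cite[Remark 26]{A}.
\end{rem}

\begin{thebibliography}{AAK}

\bibitem[A]{A} D. Apatsidis, \emph{Operators on the stopping time space}, Studia Math.
\textbf{228} (2015), 235--258. Statement numbers refer to arXiv:1503.07756.

\bibitem[AAK]{AAK} D. Apatsidis, S. A. Argyros and V. Kanellopoulos, \emph{Hausdorff
measures and functions of bounded quadratic variation}, Trans. Amer. Math. Soc.
\textbf{363} (2011), 4225--4262.

\bibitem[BO]{BO} H. Bang and E. Odell, \emph{On the stopping time Banach space}, Quart.
J. Math. Oxford Ser. (2) \textbf{40} (1989), 257--273.

\bibitem[D]{D} N. Dew, \emph{Asymptotic structure of Banach spaces}, D.Phil. thesis,
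University of Oxford, 2002.

\bibitem[ES]{ES} P. Enflo and T. W. Starbird, \emph{Subspaces of $L^1$ containing
$L^1$}, Studia Math. \textbf{65} (1979), 203--225.

\bibitem[HS]{HS} P. R. Halmos and L. J. Savage, \emph{Application of the
Radon--Nikodym theorem to the theory of sufficient statistics}, Ann. Math. Statist.
\textbf{20} (1949), 225--241.

\bibitem[KL]{KL} T. Kania and R. Lechner, \emph{Factorisation in stopping-time Banach
spaces: identifying unique maximal ideals}, Adv. Math. \textbf{409} (2022);
arXiv:2112.12534.

\bibitem[LT]{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach spaces II.
Function spaces}, Springer, Berlin, 1979.

\bibitem[P]{P} A. Pe{\l}czy\'nski, \emph{A connection between weakly unconditional
convergence and weakly completeness of Banach spaces}, Bull. Acad. Polon. Sci.
\textbf{6} (1958), 251--253.

\end{thebibliography}

\end{document}
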